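\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{corr}{Corollary}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\scal}{\operatorname{scal}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\f}{\frac{n}{2}}

\title{On the positivity of Branson's $Q$-curvatures of all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a metric in the conformal class of an even-dimensional
round sphere with non-negative critical $Q$-curvature has positive
$Q$-curvatures of all lower orders. This settles the critical case of
a problem of Li and Xu, which had been solved up to order six. The
same conclusion follows from $Q_{2m} \ge 0$ in the dimensions $2m+1$
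and $2m+2$. For $m \ge 500$, we prove that it fails in every higher
dimension.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of results}\label{intro}

On a Riemannian manifold $(M,g)$ of dimension $n$, the GJMS-operators
$P_{2k}(g)$, $2 \le 2k \le n$, are natural differential operators with
leading part $\Delta_g^k$ which transform according to
$$
e^{(\f+k)\varphi} P_{2k}(e^{2\varphi}g)(u) =
P_{2k}(g)(e^{(\f-k)\varphi}u)
$$
(see \cite{GJMS}). Our sign convention is $-\Delta \ge 0$. For $2k<n$,
Branson's $Q$-curvature \cite{B} of order $2k$ is defined by
$$
P_{2k}(g)(1) = (-1)^k \left(\f-k\right) Q_{2k}(g),
$$
and in even dimensions the critical $Q$-curvature $Q_n$ arises by
continuation. The first member of the sequence is
$Q_2 = \scal/(2(n-1))$. If $g = e^{2\varphi} g_0$ with the Euclidean
metric $g_0$, then
\begin{equation}\label{Q-flat}
\left(\f-k\right) Q_{2k} = e^{-(\f+k)\varphi} (-\Delta)^k
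e^{(\f-k)\varphi} \quad \mbox{and} \quad Q_n = e^{-n\varphi}
(-\Delta)^{\f} \varphi.
\end{equation}

The signs of these curvatures are not independent. Gursky and
Malchiodi \cite{GM} derived a strong maximum principle for $P_4$ from
the fact that positivity of $Q_4$ keeps the scalar curvature positive.
The same fact enters the uniqueness theorem of V\'etois \cite{V} for
metrics of constant $Q_4$. Li and Xu \cite{LX} raised the problem
whether this persists in all orders. For $4 \le 2m \le n$, the
statement in question is the following.

\medskip

\noindent $\mathbf{S}(n,m)$: {\em If a metric in the conformal class
of the round sphere $S^n$ satisfies $Q_{2m} \ge 0$, then $Q_{2k}>0$
for all $k=1,\dots,m-1$.}

\medskip

This differs from the super polyharmonic property of Wei and Xu
\cite{WX}, which concerns the powers of $-\Delta$ applied to one fixed
function. In \eqref{Q-flat}, the function changes with $k$.

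The earlier results concern $k \le 3$. The positivity of $Q_2$ and
$Q_4$ was proved by Li and Xu \cite{LX} and, in the critical case
$n=2m$, by Li, Wei and Xu \cite{LWX}. V\'etois and Zeitler \cite{VZ}
proved the positivity of $Q_6$ for $2m \le n \le 4m-6$. They also
discovered that, for each $m \ge 4$, $Q_6$ can take negative values
when $n$ is large. The dimensional thresholds for $Q_6$ were improved
by Liu, Sun and Zhang \cite{LSZ}, who also gave quantitative lower
bounds. To our knowledge, the sign of $Q_{2k}$ has not been determined
for any $k \ge 4$, and $\mathbf{S}(n,m)$ has not been proved for any
pair with $m \ge 5$.

We treat the sphere and the Euclidean space together. A smooth metric
will be called {\em tame} if it is either a metric in the conformal
class of the round sphere $S^n$, or a metric $e^{2\varphi}g_0$ on
$\R^n$ with non-constant $\varphi$ and with $\scal \ge 0$ outside a
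compact set. Completeness is not required.

Our first result solves the problem in the {\em critical} case.

\begin{thm}\label{critical} Let $n \ge 4$ be even. Any tame metric with
$Q_n \ge 0$ satisfies
\begin{equation}\label{ineq-crit}
Q_{2k} \ge \frac{\left(\f-k\right)^{2k-1}}{\left(\f-1\right)^k} \,
Q_2^k > 0 \quad \mbox{for all } k = 1,\dots,\f-1.
\end{equation}
\end{thm}

For $1 \le k < m < \f$, the answer is governed by the ratio
\begin{equation}\label{ratio}
p = \frac{n-2k}{n-2m} > 1.
\end{equation}
Let $k^*$ be the largest odd integer which does not exceed $k$.

\begin{thm}\label{general} Let $1 \le k < m < \f$. Assume that $p$ is
an integer or that $p \ge k^*$. Then any tame metric with
$Q_{2m} \ge 0$ satisfies
\begin{equation}\label{ineq-gen}
Q_{2k} \ge \left(\f-k\right)^{k-1} \left( \frac{m-k}{m-1} \right)^k
Q_2^k > 0.
\end{equation}
\end{thm}

For instance, $Q_{2m} \ge 0$ with $m \ge 5$ implies $Q_8>0$ for
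$2m \le n \le 3m-4$ and for $n=4m-8$. For $k \le 2$ the assumption on
$p$ is void. For $k=3$ the range of dimensions in \cite{VZ} and
\cite{LSZ} is larger than ours.

The integrality condition in Theorem \ref{general} reflects a real
phenomenon. Moreover, for non-integral $p \ge \log n$, the condition
$p \ge k^*$ is optimal up to a constant factor.

\begin{thm}\label{negative} Let $1 \le k < m < \f$. Assume that $p$ is
not an integer and that
\begin{equation}\label{large-k}
k-1 \ge \max \{ 100\, p, \, 50 \log n \}.
\end{equation}
Then the conformal class of the round sphere $S^n$ contains a metric
for which $Q_{2m}$ is positive everywhere and $Q_{2k}$ is negative
somewhere.
\end{thm}

These theorems decide $\mathbf{S}(n,m)$ for all but finitely many pairs
$(n,m)$.

\begin{corr}\label{class} $\mathbf{S}(n,m)$ is true if $n \le 2m+2$ or
$m \le 3$. It is false if $m \ge 4$ and $n \ge 12m$. For $m \ge 500$,
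it is true if and only if
$$
n \in \{ 2m, \, 2m+1, \, 2m+2 \}.
$$
\end{corr}

The assertions for $m \le 3$ and for large $n/m$ belong to the works
quoted above. The new assertions are the truth of $\mathbf{S}(n,m)$ for
all $m$ in the three lowest dimensions and its failure, for large $m$,
from the fourth one on.

Our method resembles Juhl's treatment of $Q_8$ in \cite{J}. There
a $Q$-curvature is not computed directly. It is embedded in a
polynomial in an auxiliary parameter. At special values of the
parameter, this polynomial satisfies factorization identities. These
determine it by interpolation, and the result follows by comparing
the outcome with a direct evaluation of the leading coefficient. We
work with a different polynomial, whose parameter is the
ratio \eqref{ratio}. At positive integers, the relevant power of the
conformal factor is a product of Riesz potentials, and the value of
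the polynomial is visibly positive. The leading coefficient describes
the critical case.

Two ingredients come from earlier work. Products of Riesz kernels
are combined by Feynman parameters, as in Symanzik's work \cite{S} on
conformal integrals. The limiting form of this device is the identity
of Cifarelli and Regazzini \cite{CR}. The passage from integral to
real exponents is in the spirit of Bennett, Carbery and Tao
\cite{BCT}, and the positivity which we need for it (Lemma
\ref{squares}) is an infinitesimal form of the theorem of FitzGerald
and Horn \cite{FH} on entrywise powers of positive semi-definite
matrices.

The plan of the paper is this. In Section \ref{proof1}, we define the
polynomial, establish its factorization identities (Proposition
\ref{factor}) and derive Theorem \ref{critical}. In Section
\ref{proof2}, we interpolate these identities and prove Theorem
\ref{general}. The counterexamples are constructed in Section
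\ref{proof3}. Section \ref{six} contains an explicit formula in order
six and the proof of Corollary \ref{class}. In Section \ref{final}, we
comment on fractional orders and on the cases which remain open.

\section{Proof of Theorem \ref{critical}}\label{proof1}

We shall evaluate the leading coefficient of a polynomial in two ways.
The first evaluation gives a positive multiple of $Q_{2k}$, and the
second one gives a limit of moments of non-negative random variables.

Throughout, $1 \le k < \f$ and
$$
b = \f - k > 0.
$$
We write $(b)_j = b(b+1)\cdots(b+j-1)$ and
$$
D(x,\xi) = 1 - 2 (x,\xi) + |x|^2 |\xi|^2, \quad x,\xi \in \R^n.
$$
The Taylor coefficients of degree $j$ at $x=0$ of any power of $D$,
and of $\log D$, are homogeneous polynomials of degree $j$ in $\xi$.

\begin{defn} Let $\nu$ be a probability measure on $\R^n$ with finite
moments of order $2k$. For $\lambda > 0$, we set
\begin{equation}\label{Phi}
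\Phi_k(\nu;\lambda) = (-\Delta_x)^k \left( \int D(x,\xi)^{-b/\lambda}
d\nu(\xi) \right)^{\lambda} \Big|_{x=0}.
\end{equation}
Here the integral is applied to the Taylor polynomial of degree $2k$
of the integrand.
\end{defn}

Thus, $\Phi_k(\nu;\lambda)$ is a polynomial in the moments of $\nu$ of
order at most $2k$. We denote the variance of $\nu$ by
$$
\sigma(\nu) = \frac{1}{2} \iint |\xi-\xi'|^2 d\nu(\xi) d\nu(\xi').
$$

\begin{lemm}\label{poly} $\lambda^{2k-1} \Phi_k(\nu;\lambda)$ is a
polynomial in $\lambda$ of degree at most $2k-1$. Its coefficient of
$\lambda^{2k-1}$ is
\begin{equation}\label{leading}
\Phi_k(\nu;\infty) := (-\Delta_x)^k \exp \left( -b \int \log D(x,\xi)
\, d\nu(\xi) \right) \Big|_{x=0}.
\end{equation}
\end{lemm}

\begin{proof} Put $a = b/\lambda$. Modulo terms of order $2k+1$ in $x$,
we have
$$
\int D^{-a} d\nu = 1 + a H_a \quad \mbox{with} \quad H_a =
\sum_{i=1}^{2k} \frac{a^{i-1}}{i!} \int (-\log D)^i d\nu.
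$$
$H_a$ has no constant term, and its terms of degree $j$ in $x$ have
degree at most $j-1$ in $a$. The binomial series gives
$$
\Phi_k(\nu;\lambda) = \sum_{j=1}^{2k} \frac{b(b-a) \cdots
(b-(j-1)a)}{j!} \, (-\Delta)^k (H_a^j)(0).
$$
This is a polynomial in $a$ of degree at most $2k-1$. Its value at
$a=0$ is $(-\Delta)^k (e^{bH_0})(0)$.
\end{proof}

The next result relates $\Phi_k$ to $Q$-curvature. In the critical
case, we set $p=\infty$.

\begin{prop}\label{meaning} Let $4 \le 2m \le n$, and let $g$ be a tame
metric with $Q_{2m} \ge 0$. Given any point, write $g=e^{2\varphi}g_0$
in Euclidean or stereographic coordinates centered at that point. Then
there is a probability measure $\nu$ with finite moments of order
$2m-2$ and with $\sigma(\nu)>0$ so that
\begin{equation}\label{Q-Phi}
\left(\f-k\right) e^{2k\varphi(0)} Q_{2k}(0) = \Phi_k \left( \nu;
\frac{n-2k}{n-2m} \right) \quad \mbox{for } k=1,\dots,m-1.
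\end{equation}
\end{prop}

\begin{proof} Put $a = \f-m$. We use the integral representation of
Lemma \ref{normal} below, with its smooth density $f \ge 0$. Let $\nu$
be the image of the measure
$$
e^{-a\varphi(0)} |y|^{-2a} f(y) \, dy
$$
under the inversion $y \mapsto \xi = y/|y|^2$, completed to a
probability measure by a mass at $\xi=0$. By Lemma \ref{normal}, this
mass is non-negative. Since $|x-y|^2 = |y|^2 D(x,\xi)$, the
representation takes the form
$$
e^{a(\varphi(x)-\varphi(0))} = \int D^{-a} d\nu \;\; (a>0), \qquad
\varphi(x)-\varphi(0) = -\int \log D \, d\nu \;\; (a=0).
$$
For $j<2m$, the function $|y|^{-2a-j}$ is locally integrable. Hence
$\nu$ has finite moments of order $j$, and the representation may be
differentiated $j$ times under the integral sign. Now \eqref{Q-Phi}
follows from \eqref{Q-flat}, \eqref{Phi} and \eqref{leading}. Finally,
$f \not\equiv 0$ shows that $\nu$ is not a point mass. Thus
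$\sigma(\nu)>0$.
\end{proof}

We turn to the factorization identities. On $\R \times \R^n \times \R$,
we consider the Lorentzian quadratic form
$$
q(G,B,A) = GA - |B|^2.
$$
For $a>0$, let $Z$ be the random null vector
\begin{equation}\label{Z}
Z = \gamma \cdot (1,\xi,|\xi|^2),
\end{equation}
where $\xi$ has the law $\nu$, and $\gamma$ is independent of $\xi$
and has the gamma density $\Gamma(a)^{-1} t^{a-1} e^{-t}$ on
$(0,\infty)$. In particular, $\E \gamma^j = (a)_j$. Independent copies
$Z_1,Z_2,\dots$ of $Z$ satisfy
\begin{equation}\label{q-sum}
q(Z_1+\cdots+Z_N) = \sum_{1 \le i<j \le N} \gamma_i \gamma_j
|\xi_i-\xi_j|^2 \ge 0.
\end{equation}

\begin{prop}\label{factor} Let $\nu$ have compact support. For any
integer $N \ge 1$,
\begin{equation}\label{factor-id}
\Phi_k(\nu;N) = 4^k \, \E \left[ q(Z_1+\cdots+Z_N)^k \right],
\end{equation}
where the vectors $Z_i$ are formed with $a=b/N$.
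\end{prop}

\begin{proof} We first record the action of $\Delta^k$ on radial
functions. With $t = \log|x|$, we have
\begin{equation}\label{radial}
(-\Delta)^k \left( |x|^{-b} U(t) \right) = |x|^{-b-2k}
\prod_{j=0}^{k-1} \left( (b+2j)^2 - \partial_t^2 \right) U(t).
\end{equation}
It suffices to check this on exponentials $U$, where it follows from
$-\Delta |x|^{-s} = s(n-2-s)|x|^{-s-2}$. We apply \eqref{radial} to
$U=(2\cosh t)^{-b}$. By $(s^2-\partial_t^2) \cosh^{-s} t = s(s+1)
\cosh^{-s-2} t$, we obtain the familiar formula
$$
(-\Delta)^k (1+|x|^2)^{-b} = 4^k (b)_{2k} (1+|x|^2)^{-b-2k}.
$$
A translation and a dilation turn it into
\begin{equation}\label{bubble}
(-\Delta)^k \left( 1 - 2(x,\beta) + \alpha |x|^2 \right)^{-b}
\big|_{x=0} = 4^k (b)_{2k} (\alpha - |\beta|^2)^k
\end{equation}
for $\alpha > |\beta|^2$. By continuity, this holds for
$\alpha = |\beta|^2$, too.

Now write $Z_1+\cdots+Z_N = (G,B,A)$. The sum $G = \sum \gamma_i$ has
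the gamma density with parameter $Na=b$, and it is independent of the
ratios $\gamma_i/G$. Hence it is independent of $\beta = B/G$ and
$\alpha = A/G$. For $D>0$, we have $D^{-a} = \E \, e^{-\gamma(D-1)}$.
For $x$ near $0$, we apply this to each of the $N$ factors in
\eqref{Phi} and then integrate out $G$. This yields
\begin{align}
\left( \int D(x,\xi)^{-a} d\nu(\xi) \right)^N & = \E \exp \left( -G
\left( -2(x,\beta) + \alpha |x|^2 \right) \right) \nonumber \\
& = \E \left( 1 - 2(x,\beta) + \alpha |x|^2 \right)^{-b}.
\label{feynman}
\end{align}
The variables $\alpha$ and $\beta$ are bounded, so that we may
differentiate under the expectation. By \eqref{bubble} and
$\E \, G^{2k} = (b)_{2k}$, we find
$$
\Phi_k(\nu;N) = 4^k \, \E \left[ G^{2k} \right] \E \left[
(\alpha-|\beta|^2)^k \right] = 4^k \, \E \left[ (GA-|B|^2)^k \right].
\qedhere
$$
\end{proof}

The identities \eqref{factor-id} control the leading coefficient as
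well.

\begin{prop}\label{bound} Let $\nu$ have finite moments of order $2k$.
The inequality
\begin{equation}\label{basic}
\Phi_k(\nu;\lambda) \ge \left( 4 b^2 \left(1-\frac{1}{\lambda}\right)
\sigma(\nu) \right)^k
\end{equation}
holds for all integers $\lambda \ge 1$ and for $\lambda=\infty$. For
$k=1$, equality holds for all $\lambda \in (0,\infty]$.
\end{prop}

\begin{proof} Both sides are polynomials in the moments of $\nu$ of
order at most $2k$. By restricting $\nu$ to large balls and
normalizing, we may assume that it has compact support. For $a=b/N$,
\eqref{q-sum} gives
\begin{equation}\label{mean}
\E \, q(Z_1+\cdots+Z_N) = N(N-1) a^2 \sigma(\nu) = b^2
\left(1-\frac{1}{N}\right) \sigma(\nu).
\end{equation}
Proposition \ref{factor} and Jensen's inequality prove \eqref{basic}
for $\lambda=N$, with equality for $k=1$. By Lemma \ref{poly},
$\Phi_k(\nu;\lambda)$ is a polynomial in $1/\lambda$ with constant term
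$\Phi_k(\nu;\infty)$. This implies the remaining assertions.
\end{proof}

We can now give the

\begin{proof}[Proof of Theorem \ref{critical}] For later use, we argue
for general $m$ with $4 \le 2m \le n$. Fix a point, and let $\nu$ be as
in Proposition \ref{meaning}. Note that $b(1-1/p) = m-k$. The case
$k=1$ of \eqref{Q-Phi} and Proposition \ref{bound} show that
\begin{equation}\label{Q2}
e^{2\varphi(0)} Q_2(0) = 4(m-1) \sigma(\nu) > 0.
\end{equation}
Whenever \eqref{basic} holds for $\lambda=p$, we conclude from
\eqref{Q-Phi} and \eqref{Q2} that
\begin{equation}\label{conclusion}
b \, Q_{2k}(0) \ge e^{-2k\varphi(0)} \left( 4b(m-k)\sigma(\nu)
\right)^k = b^k \left( \frac{m-k}{m-1} \right)^k Q_2(0)^k > 0.
\end{equation}
For $m=\f$, we have $p=\infty$. Hence Proposition \ref{bound} applies,
and \eqref{conclusion} is the assertion \eqref{ineq-crit}.
\end{proof}

It remains to supply the integral representation. Results of this type
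are known (see \cite{CQY}, \cite{CDM} and \cite{LX}). We include a
proof of the version which was used above.

\begin{lemm}\label{normal} Let $4 \le 2m \le n$ and $a=\f-m$. Let
$g=e^{2\varphi}g_0$ be a tame metric with $Q_{2m} \ge 0$. Then there is
a smooth function $f \ge 0$, $f \not\equiv 0$, on $\R^n$ so that
\begin{align*}
e^{a\varphi(x)} & = c + \int |x-y|^{-2a} f(y) \, dy, \quad c \ge 0, &&
\mbox{if } a>0, \\
\varphi(x) & = \varphi(0) - \int \log \frac{|x-y|^2}{|y|^2} f(y) \, dy,
\quad \int f \le 1, && \mbox{if } a=0.
\end{align*}
\end{lemm}

\begin{proof} The function $w = e^{(\f-1)\varphi}$ satisfies
\begin{equation}\label{growth}
w(x) \ge C^{-1} |x|^{2-n} \;\; (|x| \ge 1) \quad \mbox{and} \quad
\int_{|x| \le R} w \le C R^n \;\; (R \ge 1).
\end{equation}
This is clear for metrics on the sphere. In the Euclidean case, $w$ is
positive and superharmonic outside a ball. The first estimate then
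follows from the maximum principle. The second one holds since, for
large $r$, the mean of $w$ over $|x|=r$ is a concave function of
$r^{2-n}$ and therefore bounded.

Put $u=e^{a\varphi}$ and $\Lambda(y) = |y|^{-2a}$ if $a>0$. Put
$u=\varphi$ and $\Lambda(y) = -\log |y|^2$ if $a=0$. In both cases,
$(-\Delta)^m \Lambda = \kappa \delta_0$ with $\kappa>0$, and
$f = \kappa^{-1} (-\Delta)^m u$ is non-negative. By \eqref{growth}, the
mean of $|u|$ over $|x| \le R$ is $O(1)$ if $a>0$ and $O(\log R)$ if
$a=0$.

Let $\eta \ge 0$ be a smooth, radially non-increasing function with
support in the unit ball and $\eta=1$ near $0$. Set
$\Lambda_R(y) = R^{-2a} (\eta\Lambda)(y/R) \ge 0$. Then
$\kappa^{-1} (-\Delta)^m \Lambda_R = \delta_0 - \chi_R$, where
$\chi_R(y) = R^{-n}\chi(y/R)$ for a fixed $\chi \in C_c^\infty(\R^n)$.
Hence
\begin{equation}\label{parametrix}
u = \Lambda_R * f + \chi_R * u.
\end{equation}
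On compact sets, $\chi_R * u$ is $O(1)$ if $a>0$ and $O(\log R)$ if
$a=0$, and its gradient is $O(R^{-1}\log R)$. We also note that
$\Lambda$ is superharmonic and that the mean of $\Lambda(x-y)$ over
$|x|=r$ is symmetric in $r$ and $|y|$. Therefore, this mean is at most
the value of $\Lambda$ at the radius $\max\{r,|y|\}$.

Let $a>0$. Monotone convergence in \eqref{parametrix} shows that
$\Lambda * f$ is finite and that $u - \Lambda * f$ is a constant $c$.
The mean of $\Lambda * f$ over $|x|=r$ tends to $0$ as $r \to \infty$.
Since $u>0$, we get $c \ge 0$.

Let $a=0$. For large $R$, we have $\Lambda_R(y) \ge \log R$ on
$|y| \le \sqrt{R}$. Thus, \eqref{parametrix} implies $\int f < \infty$.
The difference $\Lambda_R(y) - 2\log^+(R/|y|)$ is bounded uniformly in
$y$ and $R$, so that
$$
|\Lambda_R(x-y) - \Lambda_R(y)| \le |\Lambda(x-y) - \Lambda(y)| + C.
$$
We subtract \eqref{parametrix} at $0$ from \eqref{parametrix} at $x$,
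and obtain the asserted formula by dominated convergence. Taking its
mean over $|x|=r \ge 1$ and using \eqref{growth}, we find
$$
\int \log^+ (r/|y|) f(y) \, dy \le \log r + C.
$$
Division by $\log r$ and Fatou's lemma give $\int f \le 1$.

In both cases, $f \equiv 0$ would force $\varphi$ to be constant.
\end{proof}

\section{Proof of Theorem \ref{general}}\label{proof2}

By \eqref{conclusion}, it suffices to prove \eqref{basic} for
$\lambda=p$. For integral $p$, this is contained in Proposition
\ref{bound}. Hence Theorem \ref{general} reduces to

\begin{prop}\label{real} The inequality \eqref{basic} holds for all
real $\lambda \ge k^*$.
\end{prop}

For the proof, we interpolate the right-hand side of
\eqref{factor-id}. As before, we may assume that $\nu$ has compact
support. Fix $a>0$, and let $Z$ be as in \eqref{Z}. We regard
$$
M(\theta) = \E \, e^{(\theta,Z)}, \quad \theta \in \R^{n+2},
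$$
as a formal power series with constant term $1$. For $s \in \R$ and a
real polynomial $F$ on $\R^{n+2}$, we define
$$
E_s^a[F] = F(\partial_\theta) \, M(\theta)^s \big|_{\theta=0}.
$$
This is a polynomial in $s$ and $a$, and $E_s^a[1]=1$. For integers
$N \ge 0$, we have
\begin{equation}\label{integer}
E_N^a[F] = \E \, F(Z_1+\cdots+Z_N).
\end{equation}
It follows that
\begin{equation}\label{interpolated}
\Phi_k(\nu;\lambda) = 4^k E_\lambda^{b/\lambda}[q^k] \quad \mbox{and}
\quad E_\lambda^{b/\lambda}[q] = b^2 \left(1-\frac{1}{\lambda}\right)
\sigma(\nu)
\end{equation}
for all $\lambda>0$. Indeed, all terms are rational in $\lambda$, and
both identities hold at the positive integers by \eqref{factor-id} and
\eqref{mean}.

For non-integral $s$, the functional $E_s^a$ need not be given by a
positive measure. The following two lemmas show that it retains enough
positivity in low degrees. We omit the superscript $a$.

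\begin{lemm}\label{squares} If $\deg F \le d$ and $s \ge d-1$, then
$E_s[F^2] \ge 0$.
\end{lemm}

\begin{proof} Let $h_\theta(Z) = e^{(\theta,Z)}/M(\theta) - 1$. This is
a power series in $\theta$ without constant term, and
$\E \, h_\theta(Z)=0$. Hence
$$
M(\theta+\theta') = M(\theta) M(\theta') \left( 1 + \E \left[
h_\theta(Z) h_{\theta'}(Z) \right] \right).
$$
We raise this identity to the power $s$ and obtain
$$
M(\theta+\theta')^s = \sum_{j \ge 0} \binom{s}{j} \E \left[
M(\theta)^s \prod_{i=1}^j h_\theta(Z_i) \cdot M(\theta')^s
\prod_{i=1}^j h_{\theta'}(Z_i) \right].
$$
An application of $F(\partial_\theta) F(\partial_{\theta'})$ at
$\theta=\theta'=0$ gives
$$
E_s[F^2] = \sum_{j \ge 0} \binom{s}{j} \E \left[ F_j^2 \right], \quad
F_j = F(\partial_\theta) \Big( M(\theta)^s \prod_{i=1}^j h_\theta(Z_i)
\Big) \Big|_{\theta=0}.
$$
The product in $F_j$ vanishes to order $j$ at $\theta=0$. Thus $F_j=0$
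for $j>d$. For $j \le d$, the condition $s \ge d-1$ implies
$\binom{s}{j} \ge 0$.
\end{proof}

\begin{lemm}\label{odd} If $\deg F \le d$ and $s \ge d+1$, then
$E_s[qF^2] \ge 0$.
\end{lemm}

\begin{proof} We claim that
$$
E_s[qF^2] = \binom{s}{2} \, \E \Big[ \gamma_1 \gamma_2
|\xi_1-\xi_2|^2 \, E_{s-2} \left[ F(Z_1+Z_2+\cdot\,)^2 \right] \Big].
$$
For integers $s \ge 2$, this follows from \eqref{q-sum},
\eqref{integer} and the symmetry in the $Z_i$. Both sides are
polynomials in $s$, so that the claim holds for all $s$. For fixed
$Z_1$ and $Z_2$, the polynomial $F(Z_1+Z_2+\cdot\,)$ has degree at most
$d$. Since $s-2 \ge d-1$, Lemma \ref{squares} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{real}] Let $a=b/\lambda$ and
$\mu = E_\lambda[q]$. Since $\lambda \ge 1$, \eqref{interpolated} shows
that $\mu \ge 0$. It also shows that \eqref{basic} is equivalent to
$E_\lambda[q^k] \ge \mu^k$. We apply $E_\lambda$ to the identity
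$$
q^k - \mu^k - k\mu^{k-1}(q-\mu) = \sum_{j=0}^{k-2} (k-1-j) \,
\mu^{k-2-j} \, (q-\mu)^2 q^j.
$$
The left-hand side gives $E_\lambda[q^k]-\mu^k$. It remains to prove
that
$$
E_\lambda \left[ (q-\mu)^2 q^j \right] \ge 0 \quad \mbox{for } 0 \le j
\le k-2.
$$
If $j$ is even, we use Lemma \ref{squares} for $F=(q-\mu)q^{j/2}$ and
$d=j+2$. This requires $\lambda \ge j+1$. If $j$ is odd, we use Lemma
\ref{odd} for $F=(q-\mu)q^{(j-1)/2}$ and $d=j+1$. This requires
$\lambda \ge j+2$. In either case, the required lower bound is an odd
integer which does not exceed $k$. Hence it is at most $k^*$.
\end{proof}

\section{Proof of Theorem \ref{negative}}\label{proof3}

We use a metric for which the measure $\nu$ has two atoms. Let
$$
a = \f-m, \quad b = ap, \quad b_j = b+2j,
$$
and define the functions
\begin{equation}\label{Uj}
U_0(t) = \cosh^p(at), \qquad U_{j+1} = \left( 1 - b_j^{-2}
\partial_t^2 \right) U_j
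\end{equation}
on the real line.

\begin{lemm}\label{test} Let $1 \le k<m<\f$. If $U_k$ takes a negative
value, then the conformal class of the round sphere contains a metric
for which $Q_{2m}>0$ everywhere and $Q_{2k}<0$ somewhere.
\end{lemm}

\begin{proof} For $\varepsilon \ge 0$, let
$$
u_\varepsilon(x) = (1+\varepsilon^2|x|^2)^{-a} +
(\varepsilon^2+|x|^2)^{-a}.
$$
Let $\varepsilon>0$. For each of the two summands $v$, the metric
$v^{2/a}g_0$ extends to a round metric on $S^n$, and thus has positive
$Q_{2m}$. By the linearity and the covariance of $P_{2m}$, the metric
$u_\varepsilon^{2/a} g_0$ extends to a smooth metric on $S^n$ with
$Q_{2m}>0$. Its curvature $Q_{2k}$ has the sign of
$(-\Delta)^k u_\varepsilon^p$.

As $\varepsilon \to 0$, $u_\varepsilon^p$ converges smoothly on compact
subsets of $\R^n \setminus \{0\}$ to
$u_0^p = 2^p |x|^{-b} U_0(\log|x|)$. By \eqref{radial},
$(-\Delta)^k u_0^p$ has the sign of $U_k(\log|x|)$. Hence any small
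$\varepsilon>0$ gives the desired metric.
\end{proof}

From now on, we make the assumptions of Theorem \ref{negative} and put
$K=k-1$. We compare two estimates of $U_K(0)$. The first one assumes
positivity, and the second one uses the branch points of $U_0$ in the
complex plane.

\begin{lemm}\label{upper} If $U_k \ge 0$ on $\R$, then
$0 \le U_K(0) \le \pi n$.
\end{lemm}

\begin{proof} Let $\rho_j(t) = \frac{1}{2} b_j e^{-b_j|t|}$ be the
decaying fundamental solution of $1-b_j^{-2}\partial_t^2$. All
functions $U_j$ are $O(e^{b|t|})$. For $j \ge 1$, we have $b_j>b$, and
the homogeneous equation has no non-trivial solution of this growth.
Hence
$$
U_j = \rho_j * U_{j+1} \quad \mbox{for } j \ge 1.
$$
In particular, $U_K = \rho_K * U_k \ge 0$. The inequality
$\rho_K(t-s) \ge e^{-b_K|t|} \rho_K(-s)$ yields
$$
U_K(t) \ge \frac{2}{b_K} \, U_K(0) \, \rho_K(t).
$$
A direct calculation gives $U_1 = (1-1/p) \cosh^{p-2}(at)$. Thus, by
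Fourier inversion,
$$
1 > U_1(0) \ge \frac{2 U_K(0)}{b_K} (\rho_1 * \cdots * \rho_K)(0) =
\frac{U_K(0)}{\pi b_K} \int_\R \prod_{j=1}^K \left( 1 +
\frac{\tau^2}{b_j^2} \right)^{-1} d\tau.
$$
For $|\tau| \le 1$, the product is at least
$\exp(-\sum_{j \ge 1} (2j)^{-2}) > \frac{1}{2}$. So the integral
exceeds $1$. Since $b_K = \f+k-2 < n$, the assertion follows.
\end{proof}

\begin{lemm}\label{lower} $|U_K(0)| > \pi n$.
\end{lemm}

\begin{proof} The number $2a=n-2m$ is an integer, and $p=1+(m-k)/a$ is
not. Hence $a \ge \frac{3}{2}$, and the distance of $p$ to the integers
is at least $1/(2a)$. Moreover, \eqref{large-k} implies $K>100$ and
$n>2K>200$.

We start from Barnes' integral for the binomial function
(\cite{WW}, Section 14.51),
$$
\Gamma(-p) (1+z)^p = \frac{1}{2\pi i} \int_{-i\infty}^{i\infty}
\Gamma(-w) \Gamma(w-p) z^w dw, \quad z>0.
$$
Here the poles $w=j$, $j \ge 0$, lie to the right of the contour, and
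the poles $w=p-j$ lie to its left. We put $z=e^{2at}$ and move the
contour to the line $\operatorname{Re} w = p/2$. This crosses the poles
of both series with $j<p/2$, and gives
\begin{multline*}
2^p U_0(t) = 2 \sum_{0 \le j<p/2} \binom{p}{j} \cosh((b-2aj)t) \\ +
\frac{1}{2\pi\Gamma(-p)} \int_\R \left| \Gamma \left( -\frac{p}{2}+iy
\right) \right|^2 e^{2iayt} dy.
\end{multline*}
The integrand decays exponentially, so that we may differentiate under
the integral sign. Each operator $1-b_i^{-2}\partial_t^2$ multiplies
$\cosh((b-2aj)t)$ by a number in $[0,1]$. The binomial coefficients in
the sum are positive and add up to at most $2^{p+1}$. Therefore,
\begin{equation}\label{I}
|U_K(0)| \ge I - 4, \quad I = \frac{2^{-p}}{2\pi|\Gamma(-p)|} \int_\R
\left| \Gamma \left( -\frac{p}{2}+iy \right) \right|^2 \Pi(y) \, dy,
\end{equation}
where
$$
\Pi(y) = \prod_{j=0}^{K-1} \left( 1 + \frac{4a^2y^2}{b_j^2} \right).
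$$
We restrict the integral to $K/3 \le y \le Y := K/3+1$ and estimate the
three factors separately.

First, the reflection formula gives
\begin{equation}\label{est1}
\frac{1}{|\Gamma(-p)|} = \frac{\Gamma(p+1) |\sin \pi p|}{\pi} \ge
\frac{1}{\pi a} \left( \frac{p}{e} \right)^p.
\end{equation}

Second, let $L$ be the integer for which $x = L-p/2$ lies in
$[\frac{1}{2},\frac{3}{2})$. Then
$$
|\Gamma(x+iy)|^2 = \Gamma(x)^2 \prod_{j \ge 0} \left( 1 +
\frac{y^2}{(x+j)^2} \right)^{-1} \ge \frac{\Gamma(x)^2}{\cosh \pi y}
\ge \frac{1}{2} e^{-\pi y}.
$$
We have $2L<p+3$ and $|j-p/2+iy| \le 2Y$ for $0 \le j<L$. Hence the
functional equation of $\Gamma$ implies
\begin{equation}\label{est2}
\left| \Gamma \left( -\frac{p}{2}+iy \right) \right|^2 \ge \frac{1}{2}
e^{-\pi Y} (2Y)^{-p-3}.
\end{equation}

Third, $a \ge \frac{3}{2}$ and $p \le K/100$ show that
$$
\frac{2ay}{b_j} = \frac{y}{p/2+j/a} \ge \frac{1}{0.015+2j/K}.
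$$
The function $\log(1+s^{-2})$ is positive and decreasing, and has the
primitive $s\log(1+s^{-2}) + 2\arctan s$. This primitive exceeds $2.66$
at $s=2$ and is less than $0.16$ at $s=0.015$. It follows that
\begin{equation}\label{est3}
\log \Pi(y) \ge \frac{K}{2} \int_{0.015}^2 \log(1+s^{-2}) \, ds \ge
1.25 \, K.
\end{equation}

By \eqref{est1}--\eqref{est3}, we obtain
$$
I \ge \frac{e^{-\pi}}{4\pi^2 a (2Y)^3} \left( \frac{p}{4eY} \right)^p
e^{(1.25-\pi/3)K}.
$$
Now $eY \le K$, and $(4K/p)^p$ increases with $p$ for $p \le K/100$.
Thus
$$
\left( \frac{4eY}{p} \right)^p \le 400^{K/100} \le e^{0.06K}.
$$
We also have $a \le n/2$, $2Y \le n$ and $2\pi^2 e^\pi < 500$. Using
$K \ge 50 \log n$ and $n>200$, we arrive at
$$
I \ge \frac{e^{0.14K}}{500 \, n^4} \ge \frac{n^3}{500} > \pi n + 4.
$$
In view of \eqref{I}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}] Lemma \ref{upper} and
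Lemma \ref{lower} show that $U_k$ takes a negative value. Now apply
Lemma \ref{test}.
\end{proof}

\section{A formula in order six and proof of Corollary \ref{class}}
\label{six}

Condition \eqref{large-k} excludes dimensions which are exponentially
large in $m$. In such dimensions, positivity already fails for $Q_6$.
This is due to V\'etois and Zeitler \cite{VZ}, and we claim no novelty
for the following version of their counterexample. We include it in
order to have an explicit bound which is valid for all $m \ge 4$.

\begin{prop}\label{Q6} Let $k=3$, $m \ge 4$ and $n \ge 12m$. Then $U_3$
takes a negative value.
\end{prop}

\begin{proof} Put $C=\cosh(at)$ and $h=1/a$. Then
$$
a^{-2} (b_j^2-\partial_t^2) \, C^s = \left( (p+2jh)^2 - s^2 \right) C^s
+ s(s-1) C^{s-2}.
$$
We apply this for $j=0,1,2$ and find that $U_3$ is a positive multiple
of
\begin{equation}\label{U3}
C^{p-2} \left[ A_1 A_2 + \frac{(2-p)(3-p)}{C^2} \left( A_1 + A_3 +
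\frac{(4-p)(5-p)}{C^2} \right) \right],
\end{equation}
where
$$
A_j = 4(1+jh)(p-1+jh) \;\; (j=1,2), \qquad A_3 = 8(1+h)(p-2+2h).
$$
By assumption, $a \ge 5m$. Hence $h \le \frac{1}{20}$ and
$p-1+2h = (m-1)/a < \frac{1}{5}$. This gives
$$
0 < A_1, A_2 < 0.88, \quad A_3 < -6.4, \quad (2-p)(3-p) > 1.44, \quad
(4-p)(5-p) < 12.
$$
At a point where $C=2$, the bracket in \eqref{U3} is less than
$$
0.88^2 + 0.36 \, (0.88-6.4+3) < 0. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{class}] For $n=2m$, we apply
Theorem \ref{critical}. For $n=2m+1$ and $n=2m+2$, the number
$$
p = 1 + \frac{2(m-k)}{n-2m}
$$
is an integer for all $k$, and Theorem \ref{general} applies. It also
applies for $m \le 3$ and $n>2m$, since then $k^*=1$. For $m \ge 4$ and
$n \ge 12m$, $\mathbf{S}(n,m)$ is false by Proposition \ref{Q6} and
Lemma \ref{test}.

Finally, let $m \ge 500$ and $2m+3 \le n < 12m$. We choose $k=m-1$.
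Then $1 < p \le \frac{5}{3}$, so that $p$ is not an integer and
$k-1 \ge 100p$. The inequality $m-2 \ge 50\log(12m)$ holds for $m=500$,
and hence for all $m \ge 500$. Thus, Theorem \ref{negative} shows that
$\mathbf{S}(n,m)$ is false.
\end{proof}

\section{Final comments}\label{final}

Formula \eqref{feynman} has a geometric meaning. It writes a power of
the conformal factor of $g$ as an average of the same power of the
conformal factors of metrics of constant non-negative curvature. This
does not use that $k$ is an integer, and it gives a version of Theorem
\ref{critical} for fractional orders.

In fact, let $g$ be the product of $e^{2\omega}$ and the round metric
on $S^n \subset \R^{n+1}$, and assume that $Q_n \ge 0$. The Green
function of $P_n$ gives
$$
\omega(x) = \mbox{const} - \int_{S^n} \log(1-(x,y)) \, d\mu(y),
$$
where $\mu$ is the probability measure proportional to $Q_n \, vol(g)$.
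Let $0<\gamma<\f$ and $b=\f-\gamma$. As in \eqref{feynman}, the
functions
$$
\left( \int (1-r(x,y))^{-b/N} d\mu(y) \right)^N, \quad 0<r<1,
$$
are averages of the functions $(1-(x,z))^{-b}$ with $|z| \le r$. By
conformal covariance, the positive intertwining operator of order
$2\gamma$ on the round sphere (see \cite{B}) maps each of the latter
to a positive function. We let $N \to \infty$ and then $r \to 1$. Both
limits are uniform, and the result is a positive multiple of
$e^{b\omega}$. Hence the fractional $Q$-curvatures $Q_{2\gamma}(g)$ are
non-negative for all real $\gamma \in (0,\f)$.

Corollary \ref{class} makes no assertion for the finitely many pairs
with
$$
4 \le m < 500 \quad \mbox{and} \quad 2m+3 \le n < 12m.
$$
Some of them are decided by Theorem \ref{general}, Theorem
\ref{negative}, \cite{VZ} and \cite{LSZ}, but we have not determined
the complete list. We have made no effort to optimize the constants in
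\eqref{large-k}.

Finally, our arguments use the conformal flatness of $g$ through the
explicit kernels in Lemma \ref{normal}. For general conformal classes,
positivity is more delicate already in order six, as the
counterexample to the maximum principle in \cite{GLW} shows. We do not
know whether Theorem \ref{critical} extends to the conformal classes
of all Einstein metrics of positive scalar curvature.

\begin{thebibliography}{GJMS}

\bibitem[BCT]{BCT} J.~Bennett, A.~Carbery and T.~Tao, On the
multilinear restriction and Kakeya conjectures, {\em Acta Math.}
{\bf 196} (2006), 261--302.

\bibitem[B]{B} T.~P.~Branson, Sharp inequalities, the functional
determinant, and the complementary series, {\em Trans. Amer. Math.
Soc.} {\bf 347} (1995), 3671--3742.

\bibitem[CDM]{CDM} G.~Caristi, L.~D'Ambrosio and E.~Mitidieri,
Representation formulae for solutions to some classes of higher order
systems and related Liouville theorems, {\em Milan J. Math.} {\bf 76}
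(2008), 27--67.

\bibitem[CQY]{CQY} S.-Y.~A.~Chang, J.~Qing and P.~C.~Yang, On the
Chern-Gauss-Bonnet integral for conformal metrics on $\R^4$,
{\em Duke Math. J.} {\bf 103} (2000), 523--544.

\bibitem[CR]{CR} D.~M.~Cifarelli and E.~Regazzini, Distribution
functions of means of a Dirichlet process, {\em Ann. Statist.}
{\bf 18} (1990), 429--442.

\bibitem[FH]{FH} C.~H.~FitzGerald and R.~A.~Horn, On fractional
Hadamard powers of positive definite matrices, {\em J. Math. Anal.
Appl.} {\bf 61} (1977), 633--642.

\bibitem[GLW]{GLW} L.~Gong, M.~Li and J.~Wei, A counterexample to a
strong maximum principle for the sixth-order GJMS operator,
arXiv:2608.24148.

\bibitem[GJMS]{GJMS} C.~R.~Graham, R.~Jenne, L.~J.~Mason and
G.~A.~J.~Sparling, Conformally invariant powers of the Laplacian. I.
Existence, {\em J. London Math. Soc.} (2) {\bf 46} (1992), 557--565.

\bibitem[GM]{GM} M.~J.~Gursky and A.~Malchiodi, A strong maximum
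principle for the Paneitz operator and a non-local flow for the
$Q$-curvature, {\em J. Eur. Math. Soc.} {\bf 17} (2015), 2137--2173.

\bibitem[J]{J} A.~Juhl, On Branson's $Q$-curvature of order eight,
{\em Conform. Geom. Dyn.} {\bf 15} (2011), 20--43.

\bibitem[LWX]{LWX} M.~Li, J.~Wei and X.~Xu, On geometry of
$Q_g^{(2k)}$-curvature, preprint (2025).

\bibitem[LX]{LX} M.~Li and X.~Xu, On positivity of the $Q$-curvatures
of conformal metrics, {\em J. Funct. Anal.} {\bf 289} (2025).

\bibitem[LSZ]{LSZ} J.~Liu, H.-R.~Sun and Z.~Zhang, Sixth-order
$Q$-curvature of conformally Euclidean metrics: improved dimensional
thresholds, quantitative lower bounds and applications,
arXiv:2611.29534.

\bibitem[S]{S} K.~Symanzik, On calculations in conformal invariant
field theories, {\em Lett. Nuovo Cimento} {\bf 3} (1972), 734--738.

\bibitem[V]{V} J.~V\'etois, Uniqueness of conformal metrics with
constant $Q$-curvature on closed Einstein manifolds, {\em Potential
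Anal.} {\bf 61} (2024), 485--500.

\bibitem[VZ]{VZ} J.~V\'etois and S.~Zeitler, Positivity and
non-positivity results for the sixth-order $Q$-curvature of conformal
metrics in $\R^n$, arXiv:2607.18205.

\bibitem[WX]{WX} J.~Wei and X.~Xu, Classification of solutions of
higher order conformally invariant equations, {\em Math. Ann.}
{\bf 313} (1999), 207--228.

\bibitem[WW]{WW} E.~T.~Whittaker and G.~N.~Watson, {\em A course of
modern analysis}, 4th edition, Cambridge University Press, 1927.

\end{thebibliography}

\end{document}
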